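# Sharp Hölder regularization for generalized Dyson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proved the bound $m_t\le C/\sqrt t$ for Dyson equations with a general interaction kernel and a Lipschitz drift, assuming a comparison principle. We remove the comparison assumption, allow Hölder coefficients, and prove that every measure-valued weak solution has a Hölder continuous density at every positive time. For a $C^\gamma$ drift with $\gamma\ne1/3$, the exponent is $\min(\gamma,1/3)$. This exponent, the rate as $t\to0$, and the leading constant in the $L^\infty$ bound are optimal. We also prove a local version, and well-posedness from arbitrary probability measures.

## 1. Introduction

We study the equation
$$\partial_tm+\partial_x\big(m\,(K[m]+b)\big)=0,\qquad K[m](x)=\mathrm{p.v.}\!\int\frac{f(x,y)}{x-y}\,m(dy),\tag{1}$$
for probability measures $m_t$ on $\mathbb R$. It describes the spectrum of large matrix diffusions. When $f\equiv1$ we write $Hm$ for $K[m]$.

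### 1.1. Known results

The main theorem of Bertucci, Lasry and Lions [BLL, §4], which builds on [BDLL], assumes that $b$ is bounded and Lipschitz and that
$$\inf_xf(x,x)>0,\qquad f,\ \partial_1f,\ \partial_{12}f\in L^\infty,\qquad G:=f+(x-y)\partial_2f\ge0.\tag{2}$$
It states that the viscosity solution satisfies $m_t\le C/\sqrt t$ on bounded time intervals. The condition $G\geq0$ provides the comparison principle, or "spectral dominance".

More is known when $f$ is constant.

* For $b=0$, Biane [B] used an explicit formula to prove that $m_t\in C^{1/3}$ for all $t>0$. Caffarelli and Vázquez [CV] developed a De Giorgi approach to the driftless equation, with an unspecified exponent.
* For regular drifts, Biane and Speicher [BS] obtained $L^\infty$ and $H^{1/2}$ bounds.
* The best Hölder result with a general drift that we know is due to Pesce [P]. For $b\in L^\infty_tW^{1,\infty}_x$ and data with finite second moment, his estimates give $m\in L^3_{\rm loc}((0,\infty);C^{1/3})$. Thus $m_t\in C^{1/3}$ for *almost every* $t$.

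Without comparison, uniqueness is proved in [BLL, §5] for smooth kernels and Hölder initial densities. That section also treats viscosity solutions with one-sided Lipschitz drifts. Well-posedness for general nonsmooth drifts is described as mostly open in [BLS]. Uniqueness can fail when $f(x,x)$ vanishes [MP].

### 1.2. New results

The coefficients may depend on $t$ in a Borel way. We suppress this dependence, and all hypotheses are uniform in $t$. Fix $0<\gamma<\beta\le1$, $L\ge1$ and $a>0$, and put $\vartheta(r)=r^\gamma+r$. We assume that $f$ is continuous in $(x,y)$ and that
$$\begin{aligned}&|f(x,y)-f(x',y)|\le L|x-x'|^\beta,&&|f(x,y)-f(y,x)|\le L|x-y|,\\&|b(x)-b(x')|\le L\,\vartheta(|x-x'|),&&|f(0,0)|+|b(0)|\le L.\end{aligned}\tag{H}$$
Lipschitz kernels and symmetric $\beta$-Hölder kernels are both allowed. The ellipticity condition is
$$f(x,x)\ge a\quad\text{for all }x.\tag{E}$$

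Put $f_{\rm sym}(x,y)=\frac12(f(x,y)+f(y,x))$ and $k(x,y)=\frac{f(x,y)-f(y,x)}{2(x-y)}$. Symmetrizing (1) leads to
$$\mathcal A_t(\phi)=\iint\Big[\frac{f_{\rm sym}(x,y)}2\,\frac{\phi'(x)-\phi'(y)}{x-y}+k(x,y)\phi'(x)\Big]m_t(dx)m_t(dy)+\int b\phi'\,dm_t .$$
A **weak solution** is a narrowly continuous curve $(m_t)_{t\ge0}$ of probability measures such that
$$\int\phi\,dm_t-\int\phi\,dm_0=\int_0^t\mathcal A_\sigma(\phi)\,d\sigma\qquad(t\geq0,\ \phi\in C_c^\infty(\mathbb R)).\tag{3}$$
On the diagonal the difference quotient means $\phi''(x)$, and $k$ may be any Borel function of $(t,x)$ bounded by $L/2$. Under (E), Theorem 1 shows that this choice is immaterial.

Define
$$\omega(r)=\begin{cases}r^{1/3},&\gamma>1/3,\\ r^{1/3}\log(e+1/r),&\gamma=1/3,\\ r^\gamma,&\gamma<1/3.\end{cases}$$

**Theorem 1 (regularization).** *Assume (H) and (E). There is $C=C(a,L,\beta,\gamma)$ such that every weak solution has, at every $t>0$, a continuous density. With $\tau=\min(t,1)$,*
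$$\|m_t\|_\infty\le\frac{1+C\tau^{\beta/2}}{\pi\sqrt{a\tau}},\qquad\|Hm_t\|_\infty\le\frac C{\sqrt\tau},$$
$$|m_t(x)-m_t(x')|+|Hm_t(x)-Hm_t(x')|\le\frac C{\sqrt\tau}\;\omega\Big(\frac{|x-x'|}{\sqrt\tau}\Big).$$
*In particular, $[m_t]_{C^{1/3}}\le C\tau^{-2/3}$ if $\gamma>1/3$.*

**Theorem 2 (local version).** *Assume (H), and assume $f(x,x)\ge a$ only for $x$ in an open interval $U$. Then every weak solution has a continuous density in $U$ at every $t>0$. For each compact interval $U'\subset U$ and each $t_0>0$ there is a constant $C$, independent of the solution, such that*
$$m_t(x)\le C,\qquad|m_t(x)-m_t(x')|\le C\omega(|x-x'|)\qquad(t\ge t_0,\ x,x'\in U').$$

For example, solutions with the Wishart kernel $f(x,y)=x+y$ and a Lipschitz drift are locally $C^{1/3}$ in $(0,\infty)$.

For uniqueness we add the following condition.

**(U)** We have $|f|\le L$. For each $t,x$ there is a function $\kappa\ge0$ such that $\partial_y\frac{f(x,y)}{x-y}\ge-\kappa(y)$ in distributions on $\mathbb R\setminus\{x\}$, and $\int_{|x-y|\le r}\kappa\,dy\le L(1+\log r)$ for all $r\ge1$.

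The derivative in (U) equals $G/(x-y)^2$, so (U) holds for bounded $f$ with $G\ge0$. After enlarging $L$, it also holds for *every* bounded Lipschitz $f$ satisfying (E), since then $G\ge a-C|x-y|$.

**Theorem 3 (well-posedness).** *Under (H) and (E), a weak solution exists for every initial probability measure $m_0$. If (U) also holds, it is unique.*

*In that case, consider any global solutions, with particles distinct for almost every $t$, of*
$$dx_i=\Big(\frac1n\sum_{j\ne i}\frac{f(x_i,x_j)}{x_i-x_j}+b(x_i)\Big)dt+\sigma_i^n\,dB_i,\qquad1\le i\le n.\tag{4}$$
*Here the $B_i$ are independent Brownian motions, and the $\sigma_i^n$ are progressively measurable and bounded by constants $\bar\sigma_n\to0$. If the initial empirical measures are deterministic and converge to $m_0$, then the empirical measures converge to $m$ in probability, locally uniformly in time.*

**Comparison with [BLL] and [P].** The hypotheses of [BLL] imply (H), (E) and (U), with $\beta=1$ and any $\gamma<1$. Only the bound on $f(x,y)-f(y,x)$ needs checking. The inequalities $G(y\pm1,y)\ge0$ give $\pm\partial_2f(y\pm1,y)\ge-\|f\|_\infty$. Since $\partial_{12}f$ is bounded, $\partial_2f$ is then bounded on $\{|x-y|\le1\}$. This proves the bound on that strip, and boundedness of $f$ proves it elsewhere. Our solution is their viscosity solution (see §6.2).

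Theorem 1 therefore upgrades their $L^\infty$ estimate to the optimal $C^{1/3}$ estimate, under weaker hypotheses. Compared with [P], it holds at every time, with the optimal rate, for variable kernels and non-Lipschitz drifts, and without moment assumptions. Optimality is shown in §7. We do not prove that the logarithm at $\gamma=1/3$ is necessary.

**Method.** We use the transport structure of the Stieltjes transform $g$ in the upper half-plane. This goes back to the complex Burgers equation [RS], and was used for non-analytic drifts by Huang and Landon [HL]. The moments $I_p=\int|s-z|^{-p}m(ds)$, $p=2,4$, already appear in [B].

The new ingredient is a maximum principle for $|g'|(I_2/I_4)^{1/3}$, which decreases along the characteristics of the pure Dyson equation. Rough coefficients produce errors involving $I_6$. At a maximum point, the first-order condition in $\operatorname{Im}z$ controls $I_6$, and the estimate closes.

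## 2. Preliminaries

### 2.1. Test functions

Let $\|\phi\|_*=\sup(1+|s|)|\phi'|+\sup(1+|s|)^2|\phi''|$. For $|x|\le|y|$,
$$\Big|\frac{\phi'(x)-\phi'(y)}{x-y}\Big|\le\frac{4\|\phi\|_*}{1+|y|}.$$
To see this, use the mean value theorem if $|x-y|\le(1+|y|)/2$, and the bound on $\phi'$ otherwise.

By (H), $f$ and $b$ grow at most linearly. Hence all integrands in $\mathcal A_t(\phi)$ are bounded by $C\|\phi\|_*$, and
$$|\mathcal A_t(\phi)|\le C\|\phi\|_*.\tag{5}$$
By cutoff and dominated convergence, (3) extends to bounded smooth complex $\phi$ with $\|\phi\|_*<\infty$.

### 2.2. Scaling

For $0<\lambda\le1$, the image of $m_{\lambda^2t}$ under $x\mapsto x/\lambda$ solves (1) with coefficients $f(\lambda^2t,\lambda x,\lambda y)$ and $\lambda b(\lambda^2t,\lambda x)$. Condition (E) is preserved. The three difference bounds in (H) hold with $\varepsilon=L\lambda^\beta$ in place of $L$, and $|k|\le\varepsilon/2$.

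In §§3–5 we therefore write $\varepsilon\in(0,L]$ for the constant in these bounds. It suffices to prove Theorem 1 at $t=1$, with the bound $\|m_1\|_\infty\le e^{C\varepsilon}/(\pi\sqrt a)$. Times $t<1$ follow by taking $\lambda=\sqrt t$, and times $t>1$ by translation.

### 2.3. The half-plane

For $z=x+i\eta$ with $\eta>0$, put $R=R(s)=|s-z|$ and
$$g=\int\frac{m_t(ds)}{s-z},\qquad w=\partial_zg,\qquad I_p=\int R^{-p}dm_t,\qquad I=I_2,$$
$$\rho=\operatorname{Im}g=\eta I,\qquad J=I-\operatorname{Re}w=2\eta^2I_4,\qquad d=(I/I_4)^{1/2}.$$
The formula for $J$ comes from $R^{-2}-\operatorname{Re}(s-z)^{-2}=2\eta^2R^{-4}$. Since $R\geq\eta$ and $I^2\le I_4$,
$$\rho\le1/\eta,\qquad|w|\le I,\qquad0<J\le2I,\qquad\eta\le d\le I^{-1/2}.\tag{6}$$
By tightness, $I\to0$ as $|z|\to\infty$ in any half-plane $\{\eta\ge\eta_0\}$ with $\eta_0>0$, locally uniformly in $t$.

Put
$$M=M(t,z)=1+\sup_{r\ge\eta}\rho(t,x+ir).$$
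Then $m_t\{R\le r\}\le2Mr$ for every $r>0$. Indeed, the set is empty for $r<\eta$, and $m_t[x-r,x+r]\le2r\rho(t,x+ir)$. Dyadic decomposition and $m_t(\mathbb R)=1$ give
$$\begin{gathered}\int_{R\le r}\frac{\vartheta(R)}R\,dm_t\le CM\vartheta(r),\qquad\int_{R>r}R^{\gamma-2}dm_t\le CMr^{\gamma-1},\\ \int_{R>r}\frac{dm_t}R\le CM\Big(1+\log_+\frac1r\Big).\end{gathered}\tag{7}$$

### 2.4. Differentiating a maximum

Call a continuous function $F(t,\zeta)$ *regular* if
$$F(t,\zeta)-F(t',\zeta)=\int_{t'}^t\dot F(\sigma,\zeta)\,d\sigma,$$
where $\dot F$ is locally bounded and the functions $\dot F(\sigma,\cdot)$ are locally equicontinuous. Take Lebesgue points for a countable dense set of $\zeta$. This shows that, outside one null set of times, $\partial_tF=\dot F$ for all $\zeta$. All time derivatives below are taken outside such a set. By (3) and (5), the functions $g$, $w$ and $I_p$ are regular.

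Let $\Psi$ be a locally Lipschitz expression in $t$, $\zeta$ and finitely many regular functions, the expression being smooth where $\Psi>N_0$. Suppose that $\{\Psi>N_0\}$ is relatively compact over a given compact time interval. Then
$$N(t)=\max\Big(N_0,\ \sup_\zeta\Psi(t,\zeta)\Big)$$
is Lipschitz. For almost every $t$ with $N(t)>N_0$ and every maximizer $\zeta$, we have $N'(t)=\partial_t\Psi(t,\zeta)$, because $N-\Psi(\cdot,\zeta)$ has a minimum at $t$.

## 3. Transport identities

Fix $(t,z)$, write $m=m_t$, and set
$$c=f(x,x),\qquad E(s,s')=f(s,s')-c,$$
$$V_0=\int E(x,s')\operatorname{Re}\frac1{z-s'}\,m(ds'),\qquad V=V_0+b(x).$$
The error made by freezing the coefficients at $z$ is
$$\mathcal E(\phi)=\mathcal A_t(\phi)-\frac c2\iint\frac{\phi'(s)-\phi'(s')}{s-s'}\,m(ds)m(ds')-V\int\phi'\,dm.$$
This functional is linear in $\phi$ and commutes with complex conjugation.

**Lemma 4.** *Let $p\in\{2,4\}$, and let $\phi=R^{-p}$ or $\phi=(s-z)^{-p}$. Then*
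$$|\mathcal E(\phi)|\le C\varepsilon M\int\vartheta(R)R^{-p-1}dm=C\varepsilon M\,(I_{p+1-\gamma}+I_p),$$
*where $C=C(\beta,\gamma)$.*

*Proof.* We use only $|\phi'|\le CR^{-p-1}$ and $|\phi''|\le CR^{-p-2}$. Write $R'=|s'-z|$. By (H) and $r^\beta\le\vartheta(r)$,
$$|E(s,s')-E(x,s')|\le\varepsilon R^\beta,\quad|E(x,s')|\le2\varepsilon\vartheta(R'),\quad|E(s,s')|\le3\varepsilon\vartheta(\max(R,R')).\tag{8}$$
For the middle inequality, compare $f(x,s')$ first with $f(s',x)$ and then with $f(x,x)$.

We have
$$\mathcal E(\phi)=\frac12\iint Q\,dm\,dm-V_0\int\phi'\,dm+\int(b(s)-b(x))\phi'(s)\,m(ds),$$
where $Q$ is the symmetric function
$$Q=(f_{\rm sym}(s,s')-c)\frac{\phi'(s)-\phi'(s')}{s-s'}+k(s,s')\big(\phi'(s)+\phi'(s')\big).$$
The drift term satisfies the required bound, because $|b(s)-b(x)|\le\varepsilon\vartheta(R)$.

*The region $R/2\le R'\le2R$.* Here the difference quotient of $\phi'$ is at most $CR^{-p-2}$ in modulus. This follows from the mean value theorem if $|s-s'|\le R/2$, and from the bound on $\phi'$ otherwise. Hence $|Q|\le C\varepsilon\vartheta(R)R^{-p-2}$. Integrating in $s'$ over a set of mass at most $4MR$ gives the required bound.

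*The remaining region.* By symmetry, its contribution is $\iint_{R'>2R}Q\,dm\,dm$. There $|s-s'|\ge R'/2$, and
$$Q=\frac{\phi'(s)E(s,s')}{s-s'}-\frac{\phi'(s')E(s',s)}{s-s'}.$$
The second term is at most $C\varepsilon\vartheta(R')R'^{-p-2}$ in modulus. Integrating it in $s$ over a set of mass at most $MR'$ gives the required bound.

The first term contributes $\int\phi'W\,dm$, where
$$W(s)=\int_{R'>2R}\frac{E(s,s')}{s-s'}\,m(ds').$$
It remains to compare $W$ with $V_0$. For $R'>2R$ we have $\big|\frac1{s-s'}-\operatorname{Re}\frac1{z-s'}\big|\le2R/R'^2$. By (8) and (7), with integrals taken against $m(ds')$,
$$\begin{aligned}|W(s)-V_0|&\le C\varepsilon\Big[\int_{R'\le2R}\frac{\vartheta(R')}{R'}+R^\beta\int_{R'>2R}\frac1{R'}+R\int_{R'>2R}\frac{\vartheta(R')}{R'^2}\Big]\\&\le C\varepsilon M\Big[\vartheta(R)+(R^\beta+R)\Big(1+\log_+\frac1R\Big)\Big]\le C\varepsilon M\vartheta(R).\end{aligned}$$
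The last step uses $\gamma<\beta\le1$. ∎

Define the real first-order operator
$$\mathcal T=\partial_t+v\,\partial_x-c\rho\,\partial_\eta,\qquad v=V-c\operatorname{Re}g.$$
We use it only pointwise, so no regularity of its coefficients is needed. On functions holomorphic in $z$ it acts as $\partial_t+(V-cg)\partial_z$.

For $\phi=(s-z)^{-1}$,
$$\frac{\phi'(s)-\phi'(s')}{s-s'}=\frac1{(s-z)(s'-z)^2}+\frac1{(s-z)^2(s'-z)}.$$
Half its double integral is $gw$. Differentiating in $z$ shows that the corresponding value for $(s-z)^{-2}$ is $w^2+g\,\partial_zw$. Therefore
$$\mathcal Tg=\mathcal E\big((s-z)^{-1}\big),\qquad\mathcal Tw=cw^2+\mathcal E\big((s-z)^{-2}\big).\tag{9}$$
Take imaginary parts in the first identity and use $\mathcal T\eta=-c\eta I$. This gives
$$\mathcal T\rho=\eta\,\mathcal E(R^{-2}),\qquad\mathcal TI=cI^2+\mathcal E(R^{-2}).$$
In particular, Lemma 4 yields
$$|\mathcal T\log\rho|\le C\varepsilon M(1+\eta^{\gamma-1}).\tag{10}$$

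By linearity of $\mathcal E$, and since $\operatorname{Re}(w^2)\le(\operatorname{Re}w)^2=(I-J)^2$,
$$\mathcal TJ=c\big(I^2-\operatorname{Re}(w^2)\big)+2\eta^2\mathcal E(R^{-4})\ge cJ(2I-J)+2\eta^2\mathcal E(R^{-4}).$$
Since $d^2=2\eta^2I/J$, we conclude that
$$\mathcal T\log d\le-\frac c2(3I-J)+\frac{|\mathcal E(R^{-2})|}{2I}+\frac{|\mathcal E(R^{-4})|}{2I_4}.\tag{11}$$

In §§4–5, suprema are taken over $\{\eta\ge\eta_0\}$ with $\eta_0>0$ arbitrary, and no constant depends on $\eta_0$. At a maximizer, including one on the boundary, $\partial_x\Psi=0$ and $\partial_\eta\Psi\le0$. If $c\geq0$ there, §2.4 gives
$$N'(t)\le\mathcal T\Psi\qquad\text{for almost every $t$ with }N(t)>N_0.\tag{12}$$

## 4. Proof of Theorem 1

### 4.1. The density bound

For $0\le t\le1$, and a constant $A$ to be chosen, let
$$F=\rho\,(\eta+at\rho),\qquad\psi(\eta)=\frac1{1+\eta^\gamma},\qquad\Psi=F\,e^{-A\varepsilon(1+t+\psi(\eta))}.$$
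Take $N_0=1$. Since $F\le1+at/\eta^2$, we have $\Psi<1$ at $t=0$ and for large $\eta$. For bounded $\eta$, $F\to0$ as $|x|\to\infty$. So §2.4 applies.

Consider a maximizer with $\Psi>1$. Since $\psi$ decreases, $F(t,x+ir)\le F(t,z)$ for $r\ge\eta$. As $F$ is increasing in both $\rho$ and $\eta$, this forces $\rho(t,x+ir)\le\rho(t,z)$. Thus $M=1+\rho$.

We have $\mathcal TF=(a-c)\rho^2+(\eta+2at\rho)\mathcal T\rho$ and $c\ge a$. By (10),
$$\mathcal T\log\Psi\le C\varepsilon(1+\rho)(1+\eta^{\gamma-1})-A\varepsilon\big(1+a\rho|\psi'(\eta)|\big).$$

If $\eta\ge1$, then $\rho\le1$ and the first term is at most $4C\varepsilon$.

If $\eta<1$, then $F>1$ gives $\rho\ge1/(1+a)$. The first term is then at most $2(2+a)C\varepsilon\rho\eta^{\gamma-1}$, while $|\psi'|\ge\gamma\eta^{\gamma-1}/4$.

In both cases $\mathcal T\Psi\le0$ if $A=A(a,\beta,\gamma)$ is large. By (12), $N\equiv1$, and hence
$$at\rho^2\le e^{3A\varepsilon}\qquad(0<t\le1,\ \eta>0).\tag{13}$$
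Since $\rho/\pi$ is the Poisson integral of $m_t$, the measure $m_1$ has a density bounded by $e^{3A\varepsilon/2}/(\pi\sqrt a)$.

### 4.2. The main inequality

Define
$$h(r)=1+\int_r^\infty\sigma^{\gamma-4/3}e^{-\sigma}d\sigma,\qquad\Omega(r)=r^{-2/3}h(r),$$
$$\nu(r)=-\frac{rh'(r)}{h(r)}=\frac{r^{\gamma-1}e^{-r}}{\Omega(r)}.$$
The function $\Omega$ is decreasing. For $r\le1$,
$$\frac{r^\gamma}{4e}\le\nu(r)\le C,\qquad\int_0^r\Omega\le C\omega(r).\tag{14}$$
The bounds on $\nu$ follow from $r(2r)^{\gamma-4/3}e^{-2}\le h(r)\le4r^{-1/3}$. For the last bound, note that $h(r)$ is $O(1)$, $O(\log(e+1/r))$ or $O(r^{\gamma-1/3})$ according as $\gamma>1/3$, $\gamma=1/3$ or $\gamma<1/3$.

Our main quantities are
$$\Phi=\frac{|w|}{\Omega(d)},\qquad X=\nu(d)\,I.$$
By (6),
$$\Phi\le Id^{2/3}\le\min\big(I^{2/3},d^{-4/3}\big).\tag{15}$$
Where $w\ne0$, every real first-order derivative $\partial$ satisfies
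$$\partial\log\Phi=\partial\log|w|+\big(\tfrac23+\nu(d)\big)\,\partial\log d.\tag{16}$$

**Proposition 5.** *There is $C_1=C_1(a,L,\beta,\gamma)\ge1$ with the following property. At any point where $c\ge a$, $\Phi>C_1M$ and $\partial_\eta\Phi\le0$,*
$$d<1,\qquad X\ge e^{-1}d^{\gamma-1}\Phi,\qquad\mathcal T\log\Phi\le-\frac a4X.$$

*Proof.* Since $\Phi>1$, (15) gives $d<1$. Also $X\ge\nu(d)|w|=d^{\gamma-1}e^{-d}\Phi$. It remains to prove the third inequality.

*Step 1: the bound $I_6/I_4\le31/d^2$.* If $J\ge I/2$, then $\eta\ge d/2$, so $I_6\le I_4/\eta^2\le4I_4/d^2$.

Suppose instead that $J<I/2$. Then $|w|\ge\operatorname{Re}w\ge I/2$. For integers $p\geq1$ we have $|\operatorname{Im}(s-z)^{-p}|\le p\eta R^{-p-1}$. With $w'=\partial_zw$, this gives
$$|\operatorname{Im}w|\le2\eta I_3,\qquad|\operatorname{Im}w'|\le6\eta I_4.$$
Also $|w'|\le2I_3$ and $I_3^2\le II_4$. Hence
$$\big|\partial_\eta\log|w|\big|=\frac{|\operatorname{Im}(w'\bar w)|}{|w|^2}\le\frac{6\eta II_4+4\eta I_3^2}{I^2/4}\le\frac{40\eta}{d^2}.$$
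By (16) and $\partial_\eta\Phi\le0$, it follows that $\partial_\eta\log d\le60\eta/d^2$. On the other hand, $\partial_\eta I_p=-p\eta I_{p+2}$ gives
$$\partial_\eta\log d=\eta\Big(\frac{2I_6}{I_4}-\frac1{d^2}\Big).$$
The bound follows.

*Step 2: the errors.* Jensen's inequality for the probability measure $R^{-p}m/I_p$ gives
$$I_{p+1-\gamma}/I_p\le(I_{p+2}/I_p)^{(1-\gamma)/2}.$$
The right side equals $d^{\gamma-1}$ for $p=2$. By Step 1 it is at most $Cd^{\gamma-1}$ for $p=4$. Since $d<1$ and $\varepsilon\le L$, Lemma 4 yields
$$\frac{|\mathcal E((s-z)^{-2})|}I+\frac{|\mathcal E(R^{-2})|}I+\frac{|\mathcal E(R^{-4})|}{I_4}\le CMd^{\gamma-1}.$$

*Step 3: conclusion.* Insert (9) and (11) into (16), and use $\nu=\nu(d)\le C$ and $|w|\le I$:
$$\begin{aligned}\mathcal T\log\Phi&\le c(I-J)-\frac c2\Big(\frac23+\nu\Big)(3I-J)+CMd^{\gamma-1}\frac I{|w|}\\&=-\frac23cJ-\frac{c\nu}2(3I-J)+CMe^d\,\frac X\Phi\\&\le-\Big(\frac a2-\frac{CeM}\Phi\Big)X.\end{aligned}$$
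The last line uses $0<J\le2I$. Take $C_1=\max(1,4Ce/a)$. ∎

### 4.3. The Hölder bound

By (13), $M\le M_0$ for $1/2\le t\le1$, where $M_0=M_0(a,L,\beta,\gamma)$. Apply §2.4 to $\Psi=\Phi$ with $N_0=C_1M_0$. The required compactness follows from $\Phi\le I^{2/3}$.

Proposition 5 and (12) give $N'\le-\frac a{4e}N^2$ almost everywhere on $\{N>N_0\}$. Hence $N(1)\le\max(N_0,8e/a)$, whatever the value of $N(1/2)$. Since $d\ge\eta$ and $\Omega$ decreases,
$$|\partial_zg(1,x+i\eta)|\le C\,\Omega(\eta)\qquad(x\in\mathbb R,\ \eta>0).\tag{17}$$

We finish with the classical Hardy–Littlewood argument. As $\Omega$ is integrable at $0$, the function $g(1,\cdot)$ extends continuously to $\mathbb R$. The extension is bounded by $C$, because $|g(1,x+i)|\le1$. For $r=|x-x'|\le1$, integrate (17) along the path $x\to x+ir\to x'+ir\to x'$:
$$|g(1,x)-g(1,x')|\le C\Big(2\int_0^r\Omega+r\Omega(r)\Big)\le C\omega(r).$$
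For $r>1$ the same bound follows from boundedness. The boundary value is $-Hm_1+i\pi m_1$. By §2.2, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

By time translation, it suffices to prove the estimates at time $t_0$, and we may assume $t_0\le1$. Take $\varepsilon=L$.

For $x$ in a bounded set, (8) gives $|v|\le C(1+I_1)$. We have $\int_{R\le1/I}R^{-1}dm\le1$, so (7) gives
$$|v|\le CM(1+\log_+I).\tag{18}$$

*Boundedness.* Choose $\ell\in C_c^\infty(U)$ with $0\le\ell\le1$ and $\ell=1$ on an open interval $U''\supset U'$. On $[0,t_0]$, let
$$\Psi=t\,\ell(x)^2(1+\eta^{\gamma/2})\rho.$$
This vanishes at $t=0$ and is at most $2$ for $\eta\ge1$. At a maximizer with value $N>2$ we thus have $\eta<1$ and $1/\eta\geq\rho\ge N/(2t\ell^2)$. Consequently
$$1\le1/t\le\rho,\qquad1/\ell\le\eta^{-1/2},\qquad\eta\le2/N.$$
The weight increases with $\eta$, so $M=1+\rho\le2\rho$ at this point. By (10), (18) and $I\le\eta^{-2}$,
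$$\mathcal T\log\Psi\le\rho\Big[1+C\eta^{-1/2}\log\frac e\eta+C\eta^{\gamma-1}-\frac{a\gamma}4\eta^{\gamma/2-1}\Big].$$
This is negative for small $\eta$, hence for large $N$. By (12), $\Psi\le C$. So $M\le C$ for $t_0/2\le t\le t_0$ and $x\in U''$. In particular, $m_{t_0}$ has a bounded density in $U''$.

*Continuity.* Now choose $\ell\in C_c^\infty(U'')$ with $0\le\ell\le1$ and $\ell=1$ on $U'$. Let $\Psi=\ell^2\Phi$ on $[t_0/2,t_0]$.

At a maximizer with sufficiently large value $N$, Proposition 5 applies. It gives $N/\ell^2=\Phi\le eX$ and $d^{\gamma-1}\le eX$. Thus $1/\ell\le(eX)^{1/2}$, and by (14),
$$I=X/\nu(d)\le CXd^{-\gamma}\le CX^{1/(1-\gamma)}.$$
Using (18), we obtain for large $N$
$$\mathcal T\log\Psi\le CX^{1/2}\log X-\frac a4X\le-\frac a8X\le-\frac a{8e}N.$$
As in §4.3, $N(t_0)\le C$. Hence (17) holds at time $t_0$ for $x\in U'$, and the same path integration completes the proof. ∎

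## 6. Proof of Theorem 3

### 6.1. Existence

Fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$. Let $\chi_j(s)=\chi(j^{-1}\log(1+s^2))$, so that $\|\chi_j\|_*\le C/j$. Fix a countable set $\mathcal D\subset C_c^\infty$ that contains all $\chi_j$ and is dense for the norm $\|\cdot\|_\infty+\|\cdot\|_*$.

**Lemma 6.** *Let $\mu^n$ be continuous curves of probability measures with $\mu_0^n\to m_0$. Suppose that, for each $\phi\in\mathcal D$, they satisfy (3) up to an error tending to $0$ locally uniformly in time. Then a subsequence converges, locally uniformly in time, to a weak solution.*

*Proof.* By (5) and Arzelà–Ascoli, a subsequence converges vaguely, locally uniformly in time, to a vaguely continuous curve $m$. We have $\int\chi_j\,dm_t\ge\int\chi_j\,dm_0-Ct/j$. Letting $j\to\infty$ shows that each $m_t$ is a probability measure, so the convergence is narrow.

The terms involving $f_{\rm sym}$ and $b$ pass to the limit by dominated convergence. The measures $k\,\mu_t^n\otimes\mu_t^n\,dt$ are dominated by $\frac L2\mu_t^n\otimes\mu_t^n\,dt$. A subsequence therefore converges to $\tilde k\,m_t\otimes m_t\,dt$ with $|\tilde k|\le L/2$. For each $t$, $k$ is continuous off the diagonal, so $\tilde k=k$ almost everywhere off the diagonal. Its diagonal values are allowed by our definition. Thus (3) holds on $\mathcal D$, and by density on $C_c^\infty$. ∎

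Consider (4) without noise, with distinct ordered initial positions whose empirical measures converge to $m_0$. A local solution exists by Carathéodory's theorem. We show that it is global.

Let $\delta=x_{i+1}-x_i$ be a smallest gap. Then
$$\begin{aligned}\sum_{j\ne i+1}\frac1{x_{i+1}-x_j}-\sum_{j\ne i}\frac1{x_i-x_j}&=\frac2\delta-\sum_{j\ne i,i+1}\frac\delta{(x_{i+1}-x_j)(x_i-x_j)}\\&\ge\frac2\delta\Big(1-\sum_{l=1}^{n-1}\frac1{l(l+1)}\Big)=\frac2{n\delta}.\end{aligned}$$
For $l\in\{i,i+1\}$ and $j\ne l$, (H) gives $|f(x_l,x_j)-f(x_i,x_i)|\le6L\vartheta(|x_l-x_j|)$. Since $\vartheta(r)/r$ decreases, the smallest gap satisfies, almost everywhere,
$$\dot\delta\ge\frac{2a}{n^2\delta}-\frac{12L\vartheta(\delta)}\delta-L\vartheta(\delta).$$
This is positive for small $\delta$. The gaps therefore stay bounded below, the velocities grow at most linearly in the positions, and the solution is global.

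The empirical measures satisfy (3) up to $O_\phi(t/n)$, the contribution of the diagonal. Lemma 6 gives a weak solution.

### 6.2. Stability at positive times

From now on assume (U). Let $m$ be a weak solution and put $u(t,x)=m_t((-\infty,x])$. For $t>0$,
$$K[m_t](x)=f(x,x)Hm_t(x)+\int\frac{f(x,y)-f(x,x)}{x-y}\,m_t(y)\,dy.$$
The last kernel is bounded by $2L(1+|x-y|^{\gamma-1})$, and it is equicontinuous in $x$ away from the diagonal. By Theorem 1, the functions $K[m_t]$ are therefore bounded and equicontinuous for $t\ge t_0>0$.

Truncating near the diagonal and symmetrizing shows that $\mathcal A_t(\phi)=\int\phi'(K[m_t]+b)\,m_t\,dx$. Test (3) with smooth approximations of $\mathbf 1_{(-\infty,x]}$. We find that $u$ is regular for $t>0$, in the sense of §2.4, and that
$$\partial_tu=-m\,(K[m]+b),\qquad\partial_xu=m.\tag{19}$$

For time-independent coefficients, $u$ is thus a $C^1$ pointwise solution of the primitive equation. Under (2), integration by parts gives
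$$K[m](x)=\mathrm{p.v.}\int G(x,y)\frac{u(x)-u(y)}{(x-y)^2}\,dy.$$
Since $G\ge0$ and $\partial_xu\ge0$, a pointwise solution is a viscosity solution. This identifies our solution with that of [BLL].

Return to the general case. Let $\tilde m$ be a second weak solution, with distribution function $\tilde u$. Put $D=u-\tilde u$ and $\Delta(t)=\|D(t,\cdot)\|_\infty\le1$.

Suppose that $D(t,x)=\Delta(t)>0$; the opposite sign is symmetric. Then $m_t(x)=\tilde m_t(x)$, so the drift cancels in (19):
$$\partial_tD(t,x)=-m_t(x)\,K[m_t-\tilde m_t](x).$$
Put $q(y)=D(t,x)-D(t,y)$. Then $0\le q\le2\Delta$ and $q(y)=o(|y-x|)$ as $y\to x$. Split the integral defining $K[m_t-\tilde m_t](x)$ at $|x-y|=r\ge1$.

* The outer part is at least $-2L/r$.
* In the inner part, integrate by parts using $m_t-\tilde m_t=-q'$. The boundary terms at $y=x$ vanish, and those at $x\pm r$ total at least $-4L\Delta/r$.
* The remaining Stieltjes integral is $\int q\,d_y\frac{f(x,y)}{x-y}$. By (U), it is at least $-2L\Delta(1+\log r)$.

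Choosing $r=1/\Delta$ gives $K[m_t-\tilde m_t](x)\ge-8L\Delta\log(e/\Delta)$. By tightness, §2.4 applies to $|D|$ with any $N_0>0$. Therefore
$$\Delta'\le8L\|m_t\|_\infty\,\Delta\log(e/\Delta)\qquad\text{almost everywhere on }\{\Delta>0\}.$$
By Theorem 1, $\|m_t\|_\infty$ is integrable at $t=0$. Integration gives
$$\Delta(t)\le e\,\Delta(t')^{\exp(-C(t+\sqrt t))}\qquad(0<t'<t).\tag{20}$$

### 6.3. The initial time

Uniqueness follows from (20) and the next lemma, whose purpose is to handle atoms of $m_0$.

**Lemma 7.** *If $m_0=\tilde m_0$, then $\Delta(t)\to0$ as $t\downarrow0$.*

*Proof.* Otherwise there are $t_n\downarrow0$ and $x_n$ with $|D(t_n,x_n)|$ bounded away from $0$. By tightness we may assume $x_n\to x_0$. Put $\alpha=m_0\{x_0\}$ and $u_-=m_0((-\infty,x_0))$.

For every sequence $x_n'\to x_0$, narrow continuity implies that all limit points of $u(t_n,x_n')$ and $\tilde u(t_n,x_n')$ lie in $[u_-,u_-+\alpha]$. In particular $\alpha>0$.

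For $0\le t\le1$, let $\mu_t^n$ be the image of $m_{t_nt}$ under $s\mapsto(s-x_0)/\sqrt{t_n}$. Let $c_n(t)=f(t_nt,x_0,x_0)\in[a,L]$. Pass to a subsequence along which $c_n\to c_\infty$ weak-$*$ in $L^\infty(0,1)$ and $(x_n-x_0)/\sqrt{t_n}\to\xi\in[-\infty,\infty]$.

The rescaled kernel minus $c_n(t)$ tends to $0$ boundedly and locally uniformly. The rescaled $k$ is $O(\sqrt{t_n})$, and the rescaled drift is $O(\sqrt{t_n}(1+|s|))$. For $\phi=(s-z)^{-1}$, the difference quotient of $\phi'$ vanishes at infinity in $\mathbb R^2$. Hence the Stieltjes transforms $g_n$ of $\mu^n$ satisfy
$$\partial_tg_n=c_ng_n\partial_zg_n+o(1),$$
uniformly in $t$ and locally uniformly in $z$.

By Arzelà–Ascoli, a subsequence of $(g_n)$ converges locally uniformly. The limit $g_\infty$ is the Stieltjes transform of the vague limits $\mu_t$ of $\mu_t^n$. We have $\mu_0=\alpha\delta_0$, so
$$\partial_tg_\infty=c_\infty g_\infty\partial_zg_\infty,\qquad g_\infty(0,z)=-\alpha/z.$$

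Since $|g_\infty|\le1/\operatorname{Im}z$, the characteristic $\dot z=-c_\infty g_\infty(t,z)$ starting at $z_0$ exists on $[0,1]$ when $\operatorname{Im}z_0$ is large. The function $g_\infty$ is constant along it. With $\theta=\alpha\int_0^1c_\infty\,dt>0$, we get
$$g_\infty(1,z_0+\theta/z_0)=-\alpha/z_0.$$
By analytic continuation, $\mu_1$ is $\alpha$ times the centred semicircle law of variance $\theta$. In particular, it has mass $\alpha$, compact support and no atoms.

For large fixed $A$, the difference $u(t_n,x_0+A\sqrt{t_n})-u(t_n,x_0-A\sqrt{t_n})$ therefore tends to $\alpha$. Its two terms must then tend to $u_-+\alpha$ and $u_-$ respectively. It follows that
$$u(t_n,x_n)\to u_-+\mu_1(\{s\in\mathbb R:s\le\xi\}).$$
Along a further subsequence, the same argument applies to $\tilde u$ with the same $\theta$ and $\xi$. So $D(t_n,x_n)\to0$ along it, a contradiction. ∎

### 6.4. The particle limit

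By Itô's formula, the empirical measure of (4) satisfies (3) up to $O_\phi(t/n+t\bar\sigma_n^2)$ and a martingale with quadratic variation $O_\phi(t\bar\sigma_n^2/n)$.

Realize all the systems on one probability space. By Doob's inequality, every subsequence has a further subsequence along which these errors tend to $0$ almost surely, locally uniformly in time, for all $\phi\in\mathcal D$. Lemma 6 and uniqueness give almost sure convergence to $m$ along it. Convergence in probability follows, and Theorem 3 is proved. ∎

## 7. Sharpness

**The constant and the time rates.** Let $f\equiv a$, $b=0$ and $m_0=\delta_0$. The solution is
$$m_t(x)=\frac{\sqrt{(4at-x^2)_+}}{2\pi at}.$$
Its maximum is $1/(\pi\sqrt{at})$. For $0<\alpha\le1/3$, its $C^\alpha$ seminorm is a positive constant times $t^{-(1+\alpha)/2}$. These match Theorem 1 as $t\to0$.

**The exponent $1/3$.** We recall the classical cusp example. Let $f\equiv1$, $b=0$ and $m_0=\frac12(\delta_{-1}+\delta_1)$, so that $g(0,z)=z/(1-z^2)$. Characteristics and analytic continuation, as in Lemma 7, give
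$$g\Big(1,\frac{iy^3}{1+y^2}\Big)=\frac{iy}{1+y^2}\qquad(y>0).$$
Thus $\rho(1,i\eta)\sim\eta^{1/3}$ as $\eta\to0$, and $m_1(0)=0$. If $m_1$ were $C^\alpha$ with $1/3<\alpha<1$, its Poisson integral would give $\rho(1,i\eta)=O(\eta^\alpha)$. This is a contradiction.

**The exponent $\gamma<1/3$.** Let $m$ be the probability density proportional to $(1-x^2)_+^\gamma$. By Privalov's theorem, the Hilbert transform of a compactly supported $C^\gamma$ function is bounded and $C^\gamma$. Hence $f\equiv1$ and $b=-Hm$ satisfy our hypotheses, and $m$ is a stationary solution. It belongs to no $C^\alpha$ with $\alpha>\gamma$.

So $C^\gamma$ drifts guarantee $C^{1/3}$ regularization for every $\gamma>1/3$, and for no $\gamma<1/3$.

## References

[BDLL] C. Bertucci, M. Debbah, J.-M. Lasry, P.-L. Lions, *A spectral dominance approach to large random matrices*, J. Math. Pures Appl. 164 (2022), 27–56.

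[BLL] C. Bertucci, J.-M. Lasry, P.-L. Lions, *A spectral dominance approach to large random matrices: part II*, arXiv:2402.16376.

[BLS] C. Bertucci, P.-L. Lions, P. E. Souganidis, *Optimal control of the Dyson equation*, arXiv:2610.06460.

[B] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.

[BS] P. Biane, R. Speicher, *Free diffusions, free entropy and free Fisher information*, Ann. Inst. H. Poincaré Probab. Statist. 37 (2001), 581–606.

[CV] L. Caffarelli, J. L. Vázquez, *Regularity of solutions of the fractional porous medium flow with exponent 1/2*, arXiv:1409.8190.

[HL] J. Huang, B. Landon, *Local law and mesoscopic fluctuations of Dyson Brownian motion for general β and potential*, arXiv:1612.06306.

[MP] J. Małecki, J. L. Pérez, *Universality classes for general random matrix flows*, arXiv:1901.02841.

[P] V. Pesce, *Regularity of solutions of the Dyson equation and applications*, arXiv:2605.26968.

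[RS] L. C. G. Rogers, Z. Shi, *Interacting Brownian particles and the Wigner law*, Probab. Theory Related Fields 95 (1993), 555–570.
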